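# ONE-MESSAGE QUANTUM ZERO-KNOWLEDGE PROTOCOL USING COHERENT STATES WITHOUT QUANTUM MEMORY

Claude

*Autonomous unpublished manuscript*

Zero-knowledge proofs for NP need no computational assumption when the quantum memory of a cheating party is bounded, but the known protocols of this kind use at least two messages. In this work, we present a protocol with a single message and no setup. The prover sends two trains of weak coherent pulses, and the verifier measures each pulse on arrival. The protocol is statistical zero-knowledge against every verifier and tolerates any fixed loss. With $N$ pulses, it is sound against provers that store $N/\mathrm{polylog}\,N$ qubits. A second one-message protocol, using nonclassical states, gives statistical zero-knowledge for QMA and perfect zero-knowledge for NP. The results are asymptotic, and the constants are far too large for an experiment.

## 1. Introduction

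In a zero-knowledge proof, a prover **P** convinces a verifier **V** that a statement is true, for example that a graph is 3-colorable. A false statement must be rejected whatever **P** does. For a true statement, everything that **V** receives must be reproducible by an efficient simulator that does not know the solution.

In [1] such a proof for 3-colorability was built from bit commitment. In [2] Ramos and Nascimento proposed to make the commitments with coherent states, so that nobody needs a quantum memory. Their protocol has $m^2$ rounds for a graph with $m$ edges. Its analysis estimates the success of particular attacks and gives no simulator. Some assumption is also required, since unconditional quantum bit commitment is impossible [3]. One can assume two separated provers [4], or a bound on the quantum memory of the cheating party [5]. We make the second assumption.

In [6] Grilo and Lamontagne obtained the lowest number of messages that we know of in this model. They gave a two-message statistical zero-knowledge proof for NP, sound against provers with bounded memory. With one message, and the bound placed on the verifier, they obtained only witness indistinguishability, for NP and QMA. They also gave evidence that standard techniques cannot give one-message zero-knowledge.

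Here, we obtain zero-knowledge with one message, under the same assumption as their two-message protocol. Their negative evidence does not apply because our bound is on the prover. Our first protocol (Theorem 1) keeps the light source of [2] and works at any fixed loss. Its memory bound is within a polylogarithmic factor of the number of pulses. Our second protocol (Theorem 2) covers QMA.

Several earlier ideas are used. Checking NP statements with unentangled states and swap tests comes from [7]. In [8] this was done optically, without interaction, while revealing only part of the solution; those protocols are not zero-knowledge. In [9] zero-knowledge was obtained from a trusted one-way erasure channel. We have no trusted channel. Our erasures come from the vacuum component of phase-randomized light, familiar from [10], and **V** has to check that **P** does not control them. The encoding of the graph plays the role of a zero-knowledge PCP [11]. It is a two-dimensional version of Kilian's randomization of group products [12], analyzed by counting paths as in [13].

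**The model:**

As in the one-message protocols of [6], the message has two parts separated by a pause, and **V** sends nothing. A *$q$-bounded prover* has unlimited computing power and classical memory, and can put any state directly into **V**'s detectors. His only restriction holds at one moment of the pause: everything quantum that he has not yet delivered, including light in transit, must fit in $q$ qubits.

The *zero-knowledge error* is the trace distance between the honest message, taken at **P**'s output, and the output of a polynomial-time quantum simulator that receives only the statement. Any cheating verifier just applies a channel to the message and his side information. Hence, this definition covers verifiers with unlimited power and quantum memory.

The following standard argument removes the prover's memory.

**Lemma 1.** *If every state that is a product between the two parts is accepted with probability at most $s$, then a $q$-bounded prover is accepted with probability at most $2^q s$.*

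*Proof.* By convexity, fix the prover's classical data and take the first part and the memory in a pure state $|\Phi\rangle=\sum_{i\le 2^q}\sqrt{p_i}\,|a_i\rangle|b_i\rangle$. The Cauchy–Schwarz inequality gives $|\Phi\rangle\langle\Phi|\le 2^q\sum_i p_i|a_i\rangle\langle a_i|\otimes|b_i\rangle\langle b_i|$. The channel that turns the memory into the second part preserves this inequality and maps products to products. ∎

We also use two known inequalities. The trace distance $D$ satisfies [14]

$$D(\rho,\sigma)^2\le 1-\|\sqrt\rho\sqrt\sigma\|_1^2\le 1-\mathrm{tr}\,\rho\sigma. \tag{1}$$

The other is the Azuma–Hoeffding inequality. Suppose that each of $N$ martingale differences lies, given the past, in an interval of length $2\Lambda$. Then their sum exceeds $t$ with probability at most

$$\exp\left(-t^2/(2N\Lambda^2)\right), \tag{2}$$

and likewise for the lower tail. The same bound holds for the deviation from its mean of a function of $N$ independent variables, if changing one variable changes the function by at most $2\Lambda$.

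**The measurement:**

**V** uses only heterodyne detection, whose outcome $z\in\mathbb C$ has density $\langle z|\rho|z\rangle/\pi$. Let $\varphi(z)=1-2e^{-|z|^2}$, so that $|\varphi|\le1$, and let $\hat n$ be the photon number. The next lemma lets **V** perform a swap test on two pulses without storing either of them. The relation between the swap test and a beam splitter is known [15].

**Lemma 2.** *Let $z$ and $w$ be the heterodyne outcomes of two modes in the state $\rho\otimes\sigma$. Then $\mathbb E\varphi(z)=1-\mathrm{tr}(\rho\,2^{-\hat n})\in[0,1]$, and*

$$\mathbb E\,\varphi\!\left(\frac{z-w}{\sqrt2}\right)\ge\frac14\big(\mathbb E\varphi(z)-\mathbb E\varphi(w)\big)^2. \tag{3}$$

*Proof.* For the number state $|n\rangle$ the density is $e^{-|z|^2}|z|^{2n}/(\pi n!)$, which gives $\mathbb E[2e^{-|z|^2}]=2^{-n}$. Off-diagonal elements do not contribute because $\varphi$ depends only on $|z|$. This proves the first claim.

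Let $a,b$ be the annihilation operators of the two modes. In terms of the modes $(a\pm b)/\sqrt2$, the state $|z\rangle|w\rangle$ is the coherent state with amplitudes $(z\pm w)/\sqrt2$. Thus, $(z-w)/\sqrt2$ is a heterodyne outcome of the difference mode. If $\hat n_-$ is the photon number of that mode, the left side of (3) is the mean of $1-2^{-\hat n_-}$.

Swapping the two modes changes the sign of the difference mode, so the swap operator is $(-1)^{\hat n_-}$. Its mean is $\mathrm{tr}\,\rho\sigma$. Since $1-2^{-n}\ge(1-(-1)^n)/4$ for all $n\ge0$, the left side of (3) is at least $(1-\mathrm{tr}\,\rho\sigma)/4$. Finally, $|\mathbb E\varphi(z)-\mathbb E\varphi(w)|\le D(\rho,\sigma)$, and (1) applies. ∎

**The encoding of the graph:**

Let $G$ be a simple graph with $m$ edges, no isolated vertices and degrees at most $d$, where $d\ge2$. Let $\gamma>0$ be such that, if $G$ is not 3-colorable, every coloring leaves at least $\gamma m$ edges monochromatic. One can always take $\gamma=1/m$. We work with $R$ disjoint copies of $G$. Choose an integer $\ell\ge1$ and put $k=2\ell+1$.

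Give each edge a fixed orientation $(u,v)$ and replace it by a square grid with nodes $(a,b)$, $0\le a,b\le k$. We call $b$ the height. Each vertex has one *column* of $k+1$ nodes, shared by all its squares. In the square of $(u,v)$, the side $a=0$ is the column of $u$ and the side $a=k$ is the column of $v$.

Adjacent nodes are joined by *links*, oriented rightwards or upwards. Each link carries a label in the permutation group $S_3$. The horizontal links at heights $0$ and $k$ always carry the identity, and the other links are *free*. If $G$ has $n\le 2m$ vertices, the number of free links is $N=R(2mk(k-1)+nk)$. Hence,

$$Rmk^2\le N\le 2Rmk^2 .$$

The *holonomy* of a rectangle is the product of the labels on its boundary, read counterclockwise from the lower left corner. Links traversed backwards contribute their inverses. Let $\tau$ be a 3-cycle and $A_3=\{1,\tau,\tau^2\}$. Each unit cell has a rule, consisting of the following conditions:

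1. The holonomy is $\tau$ or $\tau^{-1}$ for the central cell of a square, and $1$ for every other cell.
2. If a side of the cell belongs to the column of a vertex, its label is in $A_3$.

A rule involves at most four free links, and a free link appears in at most $d$ rules.

**Lemma 3.** *If $G$ is not 3-colorable, every labeling violates at least $\kappa N$ rules, where $\kappa=\gamma/(2k^2)$.*

*Proof.* Let $g_v$ be the product of the labels up the column of $v$. Give $v$ the color $c$ if $g_v=\tau^c$, and the color $0$ if $g_v\notin A_3$.

When a rectangle is cut into two rectangles, its holonomy is a product of conjugates of their holonomies. By induction, the holonomy of a square is a product containing one conjugate of the holonomy of each cell. Suppose that all rules in the square of $(u,v)$ hold. Then $g_u,g_v\in A_3$, and the holonomy $g_vg_u^{-1}$ of the square is conjugate to $\tau^{\pm1}$. So $u$ and $v$ have different colors.

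Thus, each of the at least $\gamma Rm\ge\kappa N$ monochromatic edges has a violated rule in its own square. ∎

Now, let $c$ be a proper coloring with values in $\mathbb Z_3$. We call the vertical links between heights $\ell$ and $\ell+1$ the *seam*. In the square of $(u,v)$, put $\tau^{c(u)}$ on the seam links with $a\le\ell$ and $\tau^{c(v)}$ on those with $a>\ell$. Put the identity on all other links. This labeling $g^c$ satisfies every rule, because the central cell has holonomy $\tau^{c(v)-c(u)}$.

A *gauge* assigns a group element $h_x$ to each node $x$, as follows:

- $h_x=1$ at heights $0$ and $k$;
- $h_x\in A_3$ at the other nodes of the vertex columns;
- $h_x\in S_3$ at all remaining nodes.

It changes the label $g$ of the link from $x$ to $y$ into $h_x^{-1}gh_y$. Gauges form a group. They preserve the rules, since they only conjugate holonomies and keep column labels in $A_3$. The *honest labeling* is $g^c$ transformed by a uniformly random gauge.

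**Lemma 4.** *There is a polynomial-time sampler that receives a set $S$ of free links, but no coloring, and has the following property. If $S$ contains no simple path of $\ell$ links, its output has exactly the distribution of the honest labeling on $S$.*

*Proof.* The sampler finds the connected components of $S$. In each component whose nodes are all interior to one square, it puts $\tau$ on the seam links with $a>\ell$. It puts the identity on all other links of $S$. Call this labeling $g^*$. The sampler outputs $g^*$ transformed by a uniformly random gauge.

It suffices to find one gauge that takes $g^c$ to $g^*$ on $S$. Different components share no nodes, so we treat them separately. Within a component $C$, any two nodes are at most $\ell-1$ links apart. There are three cases.

1. $C$ has a node at height $0$ or $k$. Then $C$ contains no seam link, and $g^c=g^*=1$ on $C$.
2. $C$ has no such node, but it meets the column of a vertex $u$. Then $C$ does not reach the middle of any square, so all its seam links carry $\tau^{c(u)}$. Take $h_x=1$ at heights up to $\ell$ and $h_x=\tau^{-c(u)}$ above. All labels in $C$ become $1$.
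3. $C$ is interior to the square of $(u,v)$. The gauge of case 2 leaves $\tau^{c(v)-c(u)}=\tau^{\pm1}$ on the seam links with $a>\ell$, and $1$ elsewhere. If the sign is negative, apply also one fixed transposition at every node of $C$. This is allowed at interior nodes, and it changes $\tau^{-1}$ into $\tau$. ∎

**The protocol:**

A pulse consists of six orthogonal modes, indexed by $S_3$, such as three time bins with two polarizations each. Let $\eta\in(0,1]$ be the publicly known transmissivity of the channel, including the detector efficiency. The parameters are

$$\mu=\frac1{4(d+1)},\quad \theta=1-e^{-\eta\mu/2},\quad K=\frac6\theta,\quad \Lambda=dK^4,\quad \varepsilon=\Big(\frac{\kappa}{10^5\Lambda}\Big)^2,\quad \zeta=\frac{\varepsilon}{4\Lambda}. \tag{4}$$

Since $\theta\ge\eta\mu/4$, we have $\zeta=\Omega\big(\gamma^2\eta^{12}/(d^{15}k^4)\big)$.

For the six outcomes $z=(z_s)$ of a pulse, let $f(z)$ be the vector with entries $f_s(z)=\varphi(z_s)/\theta$. Then $\|f(z)\|_1\le K$. For vectors $y_1,\dots,y_N\in\mathbb R^6$, one for each free link, define

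$$F(y_1,\dots,y_N)=\sum_{\text{cells}}\ \ \sum_{(s_j)\text{ violating the rule}}\ \ \prod_{j}y_{j,s_j}, \tag{5}$$

where $j$ runs over the free links of the cell. If each $y_j$ is the indicator vector of a label, $F$ counts the violated rules. The function $F$ is affine in each $y_j$. If the other vectors have 1-norm at most $K$, each coefficient of $y_j$ has absolute value at most $dK^3$.

Sending stage:

1. **P** draws an honest labeling $g_1,\dots,g_N$ and independent uniform phases $\vartheta_1,\dots,\vartheta_N$.
2. **P** sends $N$ pulses. Pulse $j$ has the coherent state $|\sqrt\mu\,e^{i\vartheta_j}\rangle$ in mode $g_j$ and vacuum in the other five modes.
3. After the pause, **P** sends a second train, identical to the first, with the same phases.

Checking stage:

1. **V** measures every mode on arrival, with the same phase reference for both trains. He records $z_j\in\mathbb C^6$ for pulse $j$ of the first train and $w_j\in\mathbb C^6$ for pulse $j$ of the second.
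2. **V** computes $X=\sum_jX_j$, $Y=\sum_jY_j$ and $Z=F(f(z_1),\dots,f(z_N))$, where
$$X_j=\sum_s\varphi\Big(\frac{z_{j,s}-w_{j,s}}{\sqrt2}\Big),\qquad Y_j=\Big(\sum_sf_s(z_j)-1\Big)\Big(\sum_sf_s(w_j)-1\Big).$$
3. **V** accepts if $X$, $Y$ and $Z$ are all at most $\varepsilon N$.

Here, $X$ checks that the two trains agree, $Y$ checks that **P** has not dimmed the pulses that would expose him, and $Z$ checks the rules. Note that $|X_j|,|Y_j|\le\Lambda$.

We say that the honest channel has *noise at most $\zeta$* if two conditions hold, given **P**'s choices. The pairs $(z_j,w_j)$ are independent, and each is within total variation distance $\zeta$ of its distribution under pure loss. By Pinsker's inequality, this includes Gaussian excess noise of up to $\zeta/2$ photons per mode.

**Theorem 1.** *The protocol has the following properties.*

*(a) If $G$ is 3-colorable and the noise is at most $\zeta$, the honest prover is rejected with probability at most $3e^{-2\zeta^2N}$.*

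*(b) If $G$ is 3-colorable, the zero-knowledge error is at most $2N\cdot2^{-\ell}$.*

*(c) If $G$ is not 3-colorable, a $q$-bounded prover is accepted with probability at most $3\cdot2^qe^{-8\zeta^2N}$.*

*Proof of (a).* Fix **P**'s choices and consider first pure loss. The difference modes are in the vacuum, so $\mathbb EX=0$. By Lemma 2, $\mathbb Ef(z_j)$ and $\mathbb Ef(w_j)$ both equal the indicator vector of $g_j$. Independence then gives $\mathbb EY=\mathbb EZ=0$.

Changing one pair $(z_j,w_j)$ changes each of $X,Y,Z$ by at most $2\Lambda$. Introducing the noise one pair at a time, each mean therefore rises by at most $2\Lambda\zeta N=\varepsilon N/2$. Apply (2) with $t=\varepsilon N/2$ to the three quantities. ∎

**V cheating P:**

*Proof of (b).* Let $a_s^\dagger$ and $b_s^\dagger$ create a photon in mode $s$ of two corresponding pulses. Averaged over their common phase, the pair with label $s$ is in the state

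$$\sum_{r\ge0}e^{-2\mu}\frac{(2\mu)^r}{r!}\,|r;s\rangle\langle r;s|,\qquad |r;s\rangle=\frac{(a_s^\dagger+b_s^\dagger)^r}{\sqrt{2^rr!}}\,|\mathrm{vac}\rangle. \tag{6}$$

The term $r=0$ does not depend on $s$. Thus, the message can be produced by drawing independent Poisson numbers $r_j$ and using only the labels in $S=\{j:r_j>0\}$. The simulator does this, taking those labels from the sampler of Lemma 4. Its output is exact whenever $S$ contains no simple path of $\ell$ links.

Each free link belongs to $S$ independently, with probability $1-e^{-2\mu}\le1/(2(d+1))$. Every node has at most $d+2$ links, so there are at most $N(d+1)^{\ell-1}$ simple paths of $\ell$ free links. The probability that $S$ contains one is at most $N2^{-\ell}$.

To run in polynomial time, the simulator cuts the photon numbers at $\ell$ and rounds the amplitudes and probabilities. Since $\Pr[r_j>\ell]\le6^{-\ell-1}$, this can be done with additional error at most $N2^{-\ell}$. ∎

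The states $|r;s\rangle$ with $r>0$ are entangled between the two trains, although the honest message is separable. This is the advantage of the simulator over a prover who cannot keep entanglement through the pause.

**P cheating V:**

*Proof of (c).* By Lemma 1, we may consider a product of two states, one for each train. Each can be arbitrarily entangled within its train. The sequences $z=(z_j)$ and $w=(w_j)$ are then independent. Define

$$\alpha_j=\mathbb E[f(z_j)\mid z_1,\dots,z_{j-1}],\qquad \beta_j=\mathbb E[f(w_j)\mid w_1,\dots,w_{j-1}],\qquad \delta_j=\|\alpha_j-\beta_j\|_1 .$$

By Lemma 2, these vectors have nonnegative entries and 1-norm at most $K$.

Let $\bar X_j$ and $\bar Y_j$ be the means of $X_j$ and $Y_j$ given the first $j-1$ pairs of outcomes. Given those outcomes, the two pulses with index $j$ are still in a product state. Applying (3) to each of the six modes gives

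$$\bar X_j\ge\frac{\theta^2}4\|\alpha_j-\beta_j\|_2^2\ge\frac{\theta^2\delta_j^2}{24}\ge\frac{\delta_j^2}{K^2}. \tag{7}$$

Also, $\bar Y_j=(\|\alpha_j\|_1-1)(\|\beta_j\|_1-1)$. The two factors differ by at most $\delta_j$, and $y^2\le2xy+(x-y)^2$ for real $x,y$. Hence,

$$(\|\beta_j\|_1-1)^2\le2\bar Y_j+\delta_j^2. \tag{8}$$

Next, replace $\beta_j$ by $f(z_j)$ in $F(\beta_1,\dots,\beta_N)$, for $j=1,\dots,N$ in turn. Since $F$ is affine in each vector,

$$Z=F(\beta_1,\dots,\beta_N)+\sum_j\langle c_j,\alpha_j-\beta_j\rangle+\sum_j\langle c_j,f(z_j)-\alpha_j\rangle. \tag{9}$$

The coefficient vector $c_j$ depends only on $w$ and $z_1,\dots,z_{j-1}$, and $\|c_j\|_\infty\le dK^3$. Because $w$ is independent of $z$, the last sum in (9) is a martingale once $w$ is fixed. Its terms lie in intervals of length $2\Lambda$.

We now apply (2) three times with $t=\varepsilon N$. Except with probability $3e^{-8\zeta^2N}$, each of $\sum_j(X_j-\bar X_j)$, $\sum_j(Y_j-\bar Y_j)$ and the last sum in (9) is at least $-\varepsilon N$. Assume that these three bounds hold and that $X,Y\le\varepsilon N$. We show that $Z>\varepsilon N$, so that **V** rejects.

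The sums of the $\bar X_j$ and of the $\bar Y_j$ are each at most $2\varepsilon N$. From (7), (8) and $K\ge6$,

$$\sum_j\delta_j^2\le2K^2\varepsilon N,\qquad \sum_j(\|\beta_j\|_1-1)^2\le3K^2\varepsilon N. \tag{10}$$

Call link $j$ *dim* if $\|\beta_j\|_1<1/2$. By (10), at most $12K^2\varepsilon N$ links are dim. Give each link the label at which $\beta_j$ is largest. If the link is not dim, that entry is at least $1/12$.

By Lemma 3, this labeling violates at least $\kappa N$ rules. At most $12dK^2\varepsilon N$ of these rules contain a dim link. Each of the others contributes at least $12^{-4}$ to $F(\beta_1,\dots,\beta_N)$, and no term of this sum is negative. Therefore,

$$F(\beta_1,\dots,\beta_N)\ge(12^{-4}\kappa-dK^2\varepsilon)N .$$

By (10) and the Cauchy–Schwarz inequality, the middle sum in (9) is at least $-dK^3\sum_j\delta_j\ge-\Lambda\sqrt{2\varepsilon}\,N$. Using $(dK^2+2)\varepsilon\le\Lambda\sqrt\varepsilon$ and $\Lambda\sqrt\varepsilon=10^{-5}\kappa$, we obtain

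$$\frac ZN-\varepsilon\ \ge\ \frac{\kappa}{12^4}-(dK^2+2)\varepsilon-\Lambda\sqrt{2\varepsilon}\ \ge\ \kappa\Big(\frac1{12^4}-\frac{1+\sqrt2}{10^5}\Big)>0 .\qquad∎$$

**The number of pulses:**

With $\gamma=1/m$, Theorem 1 already gives a polynomial-time protocol for every graph and every polynomial $q$. For a better bound, we use the following consequence of the PCP theorem [16]. There are constants $d$ and $\gamma>0$ such that every NP language reduces in polynomial time to graphs of degree at most $d$. True statements give 3-colorable graphs, and a witness gives a coloring efficiently. False statements give graphs in which every 3-coloring leaves a fraction $\gamma$ of the edges monochromatic.

For these graphs and fixed $\eta$, we have $\zeta=\Theta(\ell^{-4})$. Given a security parameter $\lambda$, take the smallest $R$ such that $N\ge(q+\lambda+2)/(2\zeta^2)$. Choose $\ell$ so that $2N2^{-\ell}\le2^{-\lambda}$. Hence, we have the following result.

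**Corollary.** *Fix $\eta>0$. Every NP language has a one-message proof with coherent states and heterodyne detection in which the completeness error, the zero-knowledge error and the soundness error against $q$-bounded provers are all at most $2^{-\lambda}$. If the reduction gives $m$ edges, each train has*

$$N=O\big(\ell^2m+\ell^8(q+\lambda)\big)\ \text{pulses},\qquad \ell=O\big(\lambda+\log(m+q)\big),$$

*and noise $\Omega(\ell^{-4})$ is tolerated. In particular, $q\ge m$ and $\lambda=\lceil\log^2q\rceil$ give negligible errors with $q=N/\mathrm{polylog}\,N$.*

**QMA and perfect zero-knowledge:**

Now, let us allow **P** to send nonclassical states, through a noiseless channel. We use the locally simulatable proofs of Broadbent and Grilo [17], together with their idea of encrypting the witness and revealing only a few keys.

In [17] the following was proved for every promise problem in QMA. From an instance one can compute, in polynomial time, operators $0\le h_t\le1$ and density matrices $\chi_t$ for $t=1,\dots,m$. Both $h_t$ and $\chi_t$ act on a set $S_t$ of five qubits of a polynomial-size register $W$.

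- For a true instance there is a state $\chi$ such that every $\mathrm{tr}(h_t\chi)$ is negligible, and the marginal of $\chi$ on each $S_t$ is negligibly close to $\chi_t$.
- For a false instance, every state $\chi$ has $\sum_t\mathrm{tr}(h_t\chi)\ge\gamma m$, where $\gamma$ is inverse polynomial.

By repeating some terms, which at most halves $\gamma$, we take $m$ to be a power of two.

**Theorem 2.** *For every promise problem in QMA and every polynomial $q$, there is a one-message protocol with negligible completeness error, negligible zero-knowledge error and negligible soundness error against $q$-bounded provers. **V** measures each qubit on arrival, and the honest prover keeps no qubit through the pause. For NP languages the zero-knowledge error is zero.*

*Proof.* Label the one-qubit Pauli operators by $\mathbb Z_2^2$, and write $U_y$ for the product of Pauli operators with labels $y$. Consider the $L=2m$ indices $j=(t,b)$ with $b\in\{1,2\}$. The message consists of $R$ independent blocks, each made as follows:

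1. **P** draws two uniform strings $r^1,r^2$ of Pauli labels, with one label for each qubit of $W$. He applies $U_{r^1+r^2}$ to $\chi$.
2. For $j=(t,b)$, let $y_j$ be the restriction of $r^b$ to $S_t$. **P** draws independent uniform phases $\omega_j\in\{\pm1,\pm i\}$ and defines the state $|\Psi\rangle=L^{-1/2}\sum_j\omega_j|j,y_j\rangle$ of $\log_2L+10$ qubits.
3. In the first part **P** sends $W$ and a copy of $|\Psi\rangle$, in register $A$. In the second part he sends a new copy, in register $B$.

Let $\Pi_j$ project onto the index $j$. Let $H_1$ project onto the basis states $|t,b,y\rangle|t',b,y'\rangle$ of $AB$ for which $y$ and $y'$ disagree on $S_t\cap S_{t'}$. Define

$$H_2=\sum_{t,y,y'}|t,1,y\rangle\langle t,1,y|\otimes|t,2,y'\rangle\langle t,2,y'|\otimes U_{y+y'}h_tU_{y+y'}^\dagger,$$

$$H=5(1-\mathrm{SWAP}_{AB})+2\Big(\sum_j\Pi_j\otimes\Pi_j-\frac1L\Big)+H_1+H_2 .$$

Note that $0\le H_2\le1$. The operator $H$ is a sum of polynomially many terms on $O(\log m)$ qubits. So it has an efficiently computable Pauli expansion $H=\sum_Qa_QQ$, with $J=\sum_Q|a_Q|$ polynomially bounded.

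For each block, **V** privately draws $Q$ with probability $|a_Q|/J$ and measures its factors as the qubits arrive. His score is $J\,\mathrm{sign}(a_Q)$ times the product of the outcomes, and its mean is $\langle H\rangle$. He accepts if the average score is at most $\epsilon/2$, where $\epsilon=(\gamma/(100L))^2$.

*Completeness.* An honest block has $\langle H\rangle=L^{-2}\sum_t\mathrm{tr}(h_t\chi)$, which is negligible and thus eventually at most $\epsilon/4$. By (2), **V** rejects with probability at most $\exp(-\epsilon^2R/(32J^2))$.

*Zero-knowledge.* Averaging $|\Psi\rangle\langle\Psi|^{\otimes2}$ over the phases removes all terms between different unordered pairs of indices. What remains is obtained by drawing $j=(t,b)$ and $j'=(t',b')$ uniformly and preparing the normalized symmetrization of $|j,y_j\rangle|j',y_{j'}\rangle$. So the simulator needs only the joint state of $y_j$, $y_{j'}$ and $W$.

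If $b=b'$, then $y_j$ and $y_{j'}$ are restrictions of one uniform string, and $W$ is maximally mixed and independent of them. If $b\ne b'$, they are independent and uniform. They determine the key on $S_t\cap S_{t'}$ and leave it uniform elsewhere. Then $W$ holds the encrypted marginal of $\chi$ on $S_t\cap S_{t'}$, with all other qubits maximally mixed. The simulator takes this marginal from $\chi_t$, with negligible error in each block.

*Soundness.* We show that, for a false instance, every product state $\rho_{AW}\otimes\sigma_B$ has $\langle H\rangle>\epsilon$. Let $p$ and $p'$ be the distributions of the index in $A$ and $B$, and let $u$ be the uniform distribution. Put $\Delta=1-\mathrm{tr}\,\rho_A\sigma_B$. By (1), $\|p-p'\|_2^2\le4\Delta$. Also,

$$2\big(\langle p,p'\rangle-1/L\big)=\|p-u\|_2^2+\|p'-u\|_2^2-\|p-p'\|_2^2 .$$

Therefore,

$$\langle H\rangle\ge\Delta+\|p-u\|_2^2+\|p'-u\|_2^2+\langle H_1\rangle+\langle H_2\rangle. \tag{11}$$

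Suppose that $\langle H\rangle\le\epsilon$. Then each of the five terms in (11) is at most $\epsilon$, and all $p_j,p'_j$ are at least $1/(2L)$. Measure $A$ and $B$ in the standard basis. Given any two indices with the same $b$, the strings obtained are independent and disagree with probability at most $\epsilon'=4L^2\epsilon\le1/2500$.

Taking equal indices, we find for each $j$ a string $\hat y_j$ with conditional probability at least $1-\epsilon'$ in $A$. It then has conditional probability at least $1-2\epsilon'$ in $B$. Two such strings with the same $b$ must agree on their common qubits, since $(1-\epsilon')(1-2\epsilon')>\epsilon'$. Hence, the $\hat y_j$ are restrictions of two global strings $r^1$ and $r^2$.

Since $\Delta\le\epsilon$, the state $\rho_A$ has an eigenvector $|e\rangle$ with eigenvalue at least $1-\epsilon$. By the gentle measurement lemma, $\rho_{AW}$ is within trace distance $\sqrt\epsilon$ of a state $|e\rangle\langle e|\otimes\chi'$. Each outcome $(j,\hat y_j)$ has probability at least $(1-2\epsilon')/(2L)-\sqrt\epsilon\ge1/(4L)$, both in $|e\rangle$ and in $\sigma_B$.

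Let $\chi''$ be $\chi'$ decrypted with $r^1+r^2$. Keeping only the terms of $H_2$ that contain the strings $\hat y_j$, we get

$$\langle H_2\rangle\ge\frac1{16L^2}\sum_t\mathrm{tr}(h_t\chi'')-\sqrt\epsilon\ge\frac{\gamma}{32L}-\frac{\gamma}{100L}>\epsilon,$$

a contradiction.

A product between the two parts remains a product when we condition on **V**'s choices and outcomes in earlier blocks. So every score has conditional mean above $\epsilon$. By (2) and Lemma 1, a $q$-bounded prover is accepted with probability at most $2^q\exp(-\epsilon^2R/(8J^2))$. A polynomial $R$ makes this error and the completeness error exponentially small.

*Perfect zero-knowledge.* For 3-colorability, let $\chi$ be a proper coloring with its colors randomly permuted, as in [1], using two qubits per vertex. Let $h_t$ project onto the states in which edge $t$ does not have two different valid colors. Add a dummy qubit to make five. The marginal of $\chi$ on an edge is exactly uniform over the six proper pairs. With exact sampling and gates, the simulation therefore has no error. ∎

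**Limits:**

The memory assumption cannot be dropped, by the argument of Goldreich and Oren [18]. Take any one-message protocol with an efficient verifier, an efficient simulator and all errors below $1/10$. Run the verifier on the simulator's output. A true statement is accepted with probability at least $4/5$. If the protocol is sound against a prover who can store the simulator's second part, a false statement is accepted with probability at most $1/10$. The problem is then in BQP.

The same conclusion follows, from soundness at $q=0$ alone, if either part of the message is classical. In that case we can measure that part of the simulator's output, which makes the output separable. Thus, both parts must be quantum unless NP ⊆ BQP.

In the first protocol, the simulator uses at most $N$ photons except with probability $2^{-N}$. The states of at most $N$ photons in $6N$ modes span a space of dimension $\binom{7N}{N}\le2^{7N}$. Hence, unless NP ⊆ BQP, that protocol cannot tolerate $q=7N$, and the memory bound in the Corollary is tight for it up to the polylogarithmic factor.

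The first protocol needs only attenuated laser pulses, modulators and heterodyne detectors. However, the constants in (4) make the number of pulses impractical, and the tolerated noise decreases with the security parameter. We leave open whether practical parameters can be reached with one message.
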